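\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\title{Learning bounded degree partial correlation graphs\\ with an optimal number of covariance queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the inverse of a generic $n\times n$ covariance matrix from a few adaptively chosen entries, when the inverse is supported on an unknown connected graph of maximum degree $d$. Near-linear bounds on the number of queries were known for graphs of small treewidth. We show that no condition on the treewidth is needed: $O(nd\log_d n)$ queries suffice in expectation. This is optimal up to a constant factor for all $3\le d<n$, so that general graphs need no more queries than trees. The algorithm runs in polynomial time for fixed $d$. For graphs of treewidth $k$ we give a second algorithm, whose running time is near-linear in $n$ and polynomial, rather than exponential, in $k$.
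\end{abstract}

\section{Introduction}

A Gaussian graphical model describes the conditional independences among $n$ random variables by a graph, whose edges are the nonzero off-diagonal entries of the precision matrix $K=\Sigma^{-1}$; see \cite{Lau}. The usual methods for learning this graph start from the whole covariance matrix $\Sigma$, or from an estimate of it. Their cost is therefore at least quadratic in $n$, however sparse the graph may be.

Lugosi, Truszkowski, Velona and Zwiernik \cite{LTVZ} proposed a model in which this cost can be avoided. The algorithm has access to a \emph{covariance oracle}, which returns one entry of $\Sigma$ at a time, and it may choose its queries adaptively. They observed that quadratically many queries are needed if the graph may be disconnected or may have a vertex of linear degree. This leaves the following question.
\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering How many entries of a generic $\Sigma$ must be seen in order to recover $K$, if the graph of $K$ is connected and has maximum degree $d$?}}
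\end{center}
The main theorem of \cite{LTVZ} gives an upper bound under the further hypothesis that the treewidth is at most $k$. With high probability, their algorithm has query and time complexity
\begin{equation}\label{eq:old}
O\big((2^{O(k\log k)}+dk\log n)\,k^2n\log^3n\big)
\quad\text{and}\quad
O\big((2^{O(k\log k)}+dk\log n)\,k^3n\log^4n\big).
\end{equation}
It relies on small balanced separators, and \eqref{eq:old} gives no saving for square grids or expanders.

Later work in this model has concerned property testing \cite{DLZtest,BCLZ} and latent trees \cite{DLZtree}. For trees, covariance queries amount to weighted distance queries. Reconstruction algorithms with $O(nd\log_dn)$ distance queries are given in \cite{BG,DLZtree}, and lower bounds of this order, for various ranges of the parameters, in \cite{KZZ,BG}. We know of no subquadratic bound on the number of covariance queries for general bounded degree graphs. For comparison, in the related problem of reconstructing such a graph from shortest path distances, the bound $\tilde O(n^{3/2})$ of \cite{KMZ} was recently lowered to $n^{4/3+o(1)}$ \cite{BuGa}, and a near-linear bound is open.

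In this paper we show that the answer to the question above is $\Theta(nd\log_dn)$. In place of balanced separators we use linear dependencies. If a few columns of $\Sigma$ are known, then the rows indexed by a vertex and its neighbors are usually dependent on these columns. Most of these dependencies persist in a new column, and genericity tells us in advance which ones may fail. Most of the new column can therefore be computed instead of queried. We choose the new columns at random, so that they split the vertex set into smaller groups, much as the pivots do in quicksort.

The matroids represented by sets of columns of $\Sigma$ are strict gammoids, and the way we attach vertices to their flats goes back to Mason \cite{Mas} and to Ingleton and Piff \cite{IP}. One step of the analysis, Lemma~\ref{lem:tight}(b), is a relative for vertex separators of the ``pairwise intersection only'' lemma for minimum edge cuts of He, Huang and Saranurak \cite{HHS}. We prove what we need of both.

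\section{Preliminaries and overview of the results}

\subsection{Graph-theoretic definitions}

Let $G$ be a graph on $V=\{1,\dots,n\}$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $N[X]=X\cup N(X)$. We write $N(v)$ and $N[v]$ when $X=\{v\}$, and $G[X]$ for the induced subgraph. A set $S$ \emph{separates} $X$ from $Y$ if it meets every path from $X$ to $Y$, including paths with a single vertex. In particular, $S$ may intersect $X$ and $Y$. We use the following fact repeatedly: if $X\cap Y=\emptyset$, then $N(X)$ separates $N[X]$ from $Y$.

\subsection{Partial correlation graphs}

Throughout, $\Sigma$ is symmetric and positive definite, $K=\Sigma^{-1}$, and $G$ is the graph in which distinct $u,v$ are adjacent when $K_{uv}\ne0$. The submatrix with rows $X$ and columns $Y$ is $\Sigma_{X,Y}$. Sullivant, Talaska and Draisma \cite[Theorem 2.15]{STD} proved that
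\begin{equation}\label{eq:std}
\rank\Sigma_{X,Y}\;\le\;\min\{|S|:\ S\text{ separates }X\text{ from }Y\}\qquad\text{for all }X,Y\subseteq V.
\end{equation}
They also proved that equality holds for all $X,Y$ on a dense open subset of the positive definite matrices whose inverse is supported on $G$. We make the same two assumptions as \cite{LTVZ}.

\begin{assumption}\label{as:conn}
The graph $G$ is connected.
\end{assumption}

\begin{assumption}\label{as:gen}
The matrix $\Sigma$ is generic, that is, equality holds in \eqref{eq:std} for all $X,Y$.
\end{assumption}

As in \cite{LTVZ}, the oracle is exact, time is measured in arithmetic operations on real numbers, and the bounds on the degree and (where used) the treewidth are given to the algorithm.

\subsection{Overview of the main results}

Our main result removes the treewidth from the problem. It is proved in Sections~\ref{sec:sep} and~\ref{sec:rec}.

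\begin{theorem}\label{thm:main}
Let $2\le d<n$. There is a randomized algorithm that, under Assumptions~\ref{as:conn} and~\ref{as:gen}, outputs $K$ whenever $G$ has maximum degree at most $d$. It never errs, it makes
\[
O(nd\log_dn)
\]
queries in expectation, and it runs in time $n^{O(d)}$. The implied constants are absolute.
\end{theorem}

The number of queries cannot be improved, for any value of $d\geq 3$.

\begin{theorem}\label{thm:lower}
Let $n\ge6$ and $3\le d<n$. Suppose that an algorithm outputs $G$ with probability at least $2/3$ whenever $\Sigma$ is generic and $G$ is a tree of maximum degree at most $d$. Then on some such input it makes at least $\frac1{960}\,nd\log_dn$ queries in expectation.
\end{theorem}

The order of this lower bound is the one found in \cite{KZZ,BG}. In Section~\ref{sec:lower} we give a short proof that covers the whole range of $d$. We also show there that, without Assumption~\ref{as:gen}, quadratically many queries are needed even if the degree and the treewidth are bounded.

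Our last result, proved in Section~\ref{sec:tw}, improves the running time in \eqref{eq:old}. It shows that the exponential dependence on $k$, which was regarded in \cite{LTVZ} as natural, is not needed.

\begin{theorem}\label{thm:tw}
Let $k\ge2$. There is a randomized algorithm that, under Assumptions~\ref{as:conn} and~\ref{as:gen}, outputs the nonzero entries of $K$ whenever $G$ has treewidth at most $k$ and maximum degree at most $d$. It never errs, and in expectation it uses $k^{O(1)}dn\log n$ queries and $k^{O(1)}dn\log^2n$ time.
\end{theorem}

By restarting after twice the expected cost, the bounds in Theorems~\ref{thm:main} and~\ref{thm:tw} can be made to hold with probability $1-\epsilon$, at the price of a factor $O(\log(1/\epsilon))$. We do not know whether near-linear \emph{time} is possible without a bound on the treewidth.

\section{Separators and linear dependencies}\label{sec:sep}

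In this section and in the proof of Theorem~\ref{thm:main}, both assumptions hold and $G$ has maximum degree at most $d$.

\subsection{Regions and columns}

Let $K_v$ be the $v$th column of $K$. Its support is $N[v]$. Write $\R^F$ for the space of vectors supported in $F\subseteq V$, and put
\[
L(I)=\operatorname{span}\{K_v:v\in I\},\qquad \varphi_r(x)=(\Sigma x)_r .
\]
The vectors $K_v$ form a basis of $\R^V$, and the functionals $\varphi_r$ form the dual basis. Hence
\begin{equation}\label{eq:lattice}
L(I)\cap L(J)=L(I\cap J),\qquad L(I)+L(J)=L(I\cup J),\qquad r\notin I\iff \varphi_r\text{ vanishes on }L(I).
\end{equation}

A \emph{region} is a pair $(F,I)$ with $N[I]\subseteq F$, so that $L(I)\subseteq\R^F$. Its \emph{interior} is $I$ and its \emph{boundary} is $T=F\setminus I$. A region is \emph{available} if the algorithm knows the set $F$ and the subspace $L(I)$. It need not know the set $I$. The region $(V,V)$ is available from the start.

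At any moment, let $J_r$ be the union of the interiors $I$ of those available regions for which the algorithm knows the restriction of $\varphi_r$ to $L(I)$. By \eqref{eq:lattice}, these include all available regions with $r\notin F$.

\begin{lemma}\label{lem:column}
There is a procedure $\mathtt{Column}(F,r)$ that, given an available region $(F,I)$ and a vertex $r$, determines $\Sigma_{F,r}$ with at most $|T|+|I\setminus J_r|$ queries. Afterwards $I\subseteq J_r$.
\end{lemma}

\begin{proof}
By linearity, the algorithm knows $L(J_r)$ and the restriction of $\varphi_r$ to it. So it knows $\varphi_r$ on $L(I)\cap L(J_r)=L(I\cap J_r)$, which has codimension $|T|+|I\setminus J_r|$ in $\R^F$. It completes this subspace to $\R^F$ with that many coordinate vectors $e_u$, and queries the values $\varphi_r(e_u)=\Sigma_{ur}$.
\end{proof}

\subsection{Flats and cells}

Fix a set $R\subseteq V$, whose elements we call \emph{landmarks}. For $S\subseteq V$ define
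\[
\rho_R(S)=\rank\Sigma_{S,R},\qquad \cl_R(S)=\{u\in V:\rho_R(S\cup\{u\})=\rho_R(S)\}.
\]
A set $F$ with $\cl_R(F)=F$ is an \emph{$R$-flat}, and we then call $(R,F)$ a \emph{cell}. With a cell we associate
\[
\rho=\rho_R(F),\qquad I=\{v\in F\setminus R:N[v]\subseteq F\},\qquad T=F\setminus I,\qquad A=\{v\notin R:\cl_R(N[v])=F\}.
\]
The elements of $A$ are the \emph{members} of the cell. Note that $A\subseteq I$. For example, $(\emptyset,V)$ is a cell with $\rho=0$ and $A=I=V$.

\begin{lemma}\label{lem:flat}
In every cell, $|T|=\rho$, the flat $F$ is the set of vertices that $T$ separates from $R$, and
\[
L(I)=\{x\in\R^F:\Sigma_{R,F}\,x=0\}.
\]
In particular, the region $(F,I)$ is available once $\Sigma_{F,R}$ is known.
\end{lemma}

\begin{proof}
By Assumption~\ref{as:gen}, some set $S$ of size $\rho$ separates $F$ from $R$. The set of all vertices that $S$ separates from $R$ contains $F$ and has rank at most $\rho$, so it equals $F$. A vertex of $F\setminus S$ is therefore not in $R$ and has all its neighbors in $F$. This gives $T\subseteq S$. On the other hand, $T$ separates $F$ from $R$, so $|T|\ge\rho$. Hence $T=S$.

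The kernel in the statement has dimension $|F|-\rho=|I|$. It contains $K_v$ for every $v\in I$, since $N[v]\subseteq F$ and $v\notin R$. So it equals $L(I)$.
\end{proof}

\begin{lemma}\label{lem:members}
Suppose that a cell has at least one member. Then:
\begin{enumerate}
\item[(a)] $\rho\le d$;
\item[(b)] if $X\subseteq I$ contains a member, then $|N(X)|\ge\rho$;
\item[(c)] every component $C$ of $G[I]$ that contains a member has $N(C)=T$, and there are at most $d$ such components.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in X\cap A$, then $N(X)$ separates $N[v]$ from $R$, so $|N(X)|\ge\rho_R(N[v])=\rho$. This is (b), and the case $X=\{v\}$ gives (a). In (c) we have $N(C)\subseteq T$, and equality follows from (b). If $T\ne\emptyset$, each of these components contains a neighbor of a fixed vertex of $T$, so there are at most $d$ of them. If $T=\emptyset$, there is only one, as $G$ is connected.
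\end{proof}

\subsection{Adding a landmark}

Let $(R,F)$ be a cell, let $r\in F\setminus R$, and put $R'=R\cup\{r\}$. For every $S$ we have
\[
\cl_{R'}(S)\subseteq\cl_R(S)\qquad\text{and}\qquad\rho_R(S)\le\rho_{R'}(S)\le\rho_R(S)+1 .
\]
The \emph{children} of $(R,F)$ are the cells $(R',F')$ with $F'\subseteq F$ and $\cl_R(F')=F$. They can be computed from $\Sigma_{F,R'}$. Since $\cl_R(\cl_{R'}(N[w]))=\cl_R(N[w])$ for every vertex $w$, the member sets of the children, some of which may be empty, partition $A\setminus\{r\}$.

Fix $v\in A\setminus\{r\}$, and let $C$ be the component of $G[I]$ that contains $v$. We use primes for the corresponding objects in the child of which $v$ is a member. Clearly $A'\subseteq A$, $I'\subseteq I$ and $C'\subseteq C\setminus\{r\}$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] If $r\notin C$, then $T'=T$, $C'=C$ and $A'\cap C=A\cap C$. If moreover $r$ lies in another component $D$ of $G[I]$, then $F'\cap D=\emptyset$.
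\item[(b)] If $r\in C$, then $A'\subseteq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $T=N(C)$ separates $N[C]$ from $R'$, so $\rho_{R'}(N[C])\le\rho\le\rho_{R'}(N[v])$. Hence $N[C]\subseteq F'$ and $C\subseteq I'$. It follows that $C'=C$ and $T'=N(C')=T$. By Lemma~\ref{lem:flat}, $F'$ is the set of vertices that $T$ separates from $R'$. This set misses $D$. It is also the same for all choices of $v\in A\cap C$, which gives $A'\cap C=A\cap C$.

(b) Let $w\in A\setminus C$. By (a) applied to $w$, the flat $\cl_{R'}(N[w])$ misses $C$. It is therefore different from $F'$.
\end{proof}

\subsection{Tight sets}

Fix a cell and a member $v$. Call a set $X$ \emph{tight} if $v\in X\subseteq I$ and $|N(X)|=\rho$. The second part of the next lemma says that tight sets cannot cut off members in three independent directions.

\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are tight, then $X\cap Y$ is tight and $N[X\cap Y]=N[X]\cap N[Y]$.
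\item[(b)] There are no connected tight sets $X_1,X_2,X_3$ and members $w_1,w_2,w_3$ such that, for every $i$, we have $w_i\notin N[X_i]$ and $w_i\in X_j$ for both $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. Therefore $|N(X\cup Y)|+|N(X\cap Y)|\le2\rho$, with strict inequality if the inclusion is strict. Both terms are at least $\rho$ by Lemma~\ref{lem:members}(b), and the claim follows.

(b) Suppose that they exist. Put $U=X_1\cup X_2\cup X_3$ and $W_i=(X_j\cap X_l)\setminus N[X_i]$, where $\{i,j,l\}=\{1,2,3\}$. We claim that
\begin{equation}\label{eq:three}
|N(U)|+\sum_{i=1}^3|N(W_i)|\;\le\;\sum_{i=1}^3|N(X_i)|+|N(X_1)\cap N(X_2)\cap N(X_3)|.
\end{equation}
Say that a vertex $z$ is \emph{inside}, \emph{on} or \emph{outside} $X_i$ according as $z\in X_i$, $z\in N(X_i)$ or $z\notin N[X_i]$. If $z\in N(W_i)$, then $z$ is not inside $X_i$, it is not outside $X_j$ or $X_l$, and $z\notin W_i$. If $z\in N(U)$, then $z$ is on at least one of the three sets and inside none. Up to symmetry, this leaves the following possibilities.
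\begin{center}
\begin{tabular}{lll|l}
$X_1$&$X_2$&$X_3$& sets on the left of \eqref{eq:three} that may contain $z$\\ \hline
not on&not on&not on& none\\
on&inside&inside& $N(W_1)$\\
on&inside&outside& $N(W_3)$\\
on&outside&outside& $N(U)$\\
on&on&inside& $N(W_1)$, $N(W_2)$\\
on&on&outside& $N(W_3)$, $N(U)$\\
on&on&on& all four
\end{tabular}
\end{center}
In each row, $z$ contributes at least as much to the right side of \eqref{eq:three} as to the left. This proves the claim.

Each of the four sets $U,W_1,W_2,W_3$ lies in $I$ and contains a member, so the left side of \eqref{eq:three} is at least $4\rho$. Hence the three sets $N(X_i)$, each of size $\rho$, coincide. Each $X_i$ is the component of $v$ in the graph obtained by deleting this common set. So $X_1=X_2$, which contradicts $w_1\in X_2\setminus X_1$.
\end{proof}

\section{Recovery of bounded degree graphs}\label{sec:rec}

The algorithm has three stages. The first produces a list of available regions that divides $V$ into blocks of size at most $10d$, without telling us which vertices lie in which block. The second identifies the blocks, and the third computes $K$. Only the first stage needs more than $O(nd)$ queries.

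\subsection{Splitting into small blocks}

We maintain a list of regions $(F_1,I_1),(F_2,I_2),\dots$, initially empty. Let $Z$ be the union of their interiors, and define the \emph{blocks}
\[
A_i=I_i\setminus(I_1\cup\dots\cup I_{i-1}).
\]
The algorithm does not know the sets $Z$ and $A_i$. By \eqref{eq:lattice}, however, it knows the subspace $L(Z)$, the numbers $|A_i|$, and the number $|I\setminus Z|$ for every available region. It also maintains a set $B\subseteq V$, initially $V$, such that
\begin{equation}\label{eq:B}
\R^V=L(Z)\oplus\R^B .
\end{equation}
When $Z$ grows, the vectors $e_b$ with $b\in B$ still span $\R^V/L(Z)$, so \eqref{eq:B} can be restored by deleting elements of $B$. The set $B$ serves as a known substitute for the unknown set $V\setminus Z$.

The first stage is the call $\mathtt{Refine}(\emptyset,V)$ of the following procedure.

\begin{algorithm}[$\mathtt{Refine}(R,F)$]
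The input is a cell $(R,F)$ for which $\Sigma_{F,R}$ is known.
\begin{enumerate}
\item If $|I\setminus Z|>10d$:
\begin{enumerate}
\item draw a \emph{pivot} $r$ uniformly from $(B\cap F)\setminus R$, and run $\mathtt{Column}(F,r)$;
\item run $\mathtt{Refine}(R\cup\{r\},F')$ for every child, in order of increasing $|F'|$.
\end{enumerate}
\item If now $I\setminus Z\ne\emptyset$, append $(F,I)$ to the list and shrink $B$ to restore \eqref{eq:B}.
\end{enumerate}
\end{algorithm}

We first show that $B$ is distributed over a cell much as the members are.

\begin{lemma}\label{lem:count}
Suppose that a cell satisfies $A=I\setminus Z$. Then for every $X\subseteq I$,
\[
|A\cap N[X]|\le|B\cap X|+|N(X)|\qquad\text{and}\qquad|B\cap N[X]|\le|A\cap X|+|N(X)| .
\]
\end{lemma}

\begin{proof}
Let $Y=V\setminus Z$. The map $x\mapsto(\Sigma x)_Y$ is onto and has kernel $L(Z)$, so by \eqref{eq:B} the matrix $\Sigma_{Y,B}$ is square and invertible. A path that avoids $N(X)$ lies either in $X$ or outside $N[X]$. Hence $(B\cap X)\cup N(X)\cup(Y\setminus N[X])$ separates $B$ from $Y$, and by \eqref{eq:std} it has at least $|Y|$ elements. Thus $|Y\cap N[X]|\le|B\cap X|+|N(X)|$. The same argument applies with $B$ and $Y$ exchanged. It remains to note that $A\subseteq Y$ and $Y\cap X=A\cap X$.
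\end{proof}

\begin{proposition}\label{prop:list}
Every call of $\mathtt{Refine}$ starts with $A=I\setminus Z$ and adds exactly $A$ to $Z$. The first stage terminates, its blocks partition $V$, and for every $i$,
\begin{equation}\label{eq:list}
A_i\subseteq I_i\subseteq A_1\cup\dots\cup A_i,\qquad|A_i|\le10d,\qquad|T_i|\le d,\qquad\text{where }T_i=F_i\setminus I_i .
\end{equation}
\end{proposition}

\begin{proof}
The first call has $A=I=V$ and $Z=\emptyset$. We argue by induction along the execution. Consider a call that starts with $A=I\setminus Z$. If $|A|\le10d$, it adds $A$ to $Z$, as a single block when $A\ne\emptyset$. Otherwise Lemma~\ref{lem:count} gives $|B\cap I|\ge|A|-\rho>0$, so a pivot $r$ can be drawn.

Consider a child $(R',F')$ when its turn comes. The earlier children have added exactly their own members to $Z$, so $A'\cap Z=\emptyset$. Let $w\in I'\setminus A'$. If $w\notin A$, then $w\in I\setminus A$ was already in $Z$. If $w\in A$, then $w$ is a member of the child with flat $\cl_{R'}(N[w])\subsetneq F'$, which was treated earlier. In both cases $w\in Z$, so $A'=I'\setminus Z$.

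After all the children have been treated, $I\setminus Z\subseteq\{r\}$, and line 2 adds at most the block $\{r\}$. So the call adds exactly $A$ to $Z$.

The recursion has depth at most $n$, because $R$ grows. The inclusions in \eqref{eq:list} hold by the definition of the blocks. Only cells with members are appended to the list, so $|T_i|\le d$ by Lemmas~\ref{lem:flat} and~\ref{lem:members}.
\end{proof}

We now follow a fixed vertex $v$ through the calls in which it is a member and a pivot is drawn. We refer to these calls as the \emph{steps} of $v$. In a step, let $C$ be the component of $v$ in $G[I]$, and put
\[
m=|A|,\qquad s=|A\cap C| .
\]
From one step to the next, $m$ and $s$ do not increase and $\rho$ does not decrease. A step is a \emph{hit} if $r\in C$. A hit is \emph{good} if $r=v$, or $\rho'=\rho+1$, or $s'\le\frac{15}{16}s$.

\begin{lemma}\label{lem:progress}
Consider a step with $s>10d$. Conditionally on the past and on the step being a hit, the hit is good with probability at least $1/2$.
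\end{lemma}

\begin{proof}
Given a hit, $r$ is uniform on $B\cap C$. By Lemma~\ref{lem:count},
\[
s-\rho\le|B\cap C|\le s+\rho .
\]
Let $P\subseteq B\cap C$ be the set of pivots that do not give a good hit, and suppose that $P\ne\emptyset$. For $r\in P$, let $C_r$ be the set $C'$ that results from the pivot $r$. It is connected, it does not contain $r$, and it is tight because $|N(C_r)|=\rho'=\rho$. Moreover,
\begin{equation}\label{eq:few}
|(A\cap C)\setminus C_r|\le s-s'<s/16 .
\end{equation}

Let $X=\bigcap_{r\in P}C_r$. By Lemma~\ref{lem:tight}(a), $X$ is tight and $N[X]=\bigcap_{r\in P}N[C_r]$. Since $X\subseteq C\setminus P$, Lemma~\ref{lem:count} gives
\[
|A\cap N[X]|\le|B\cap X|+\rho\le s+2\rho-|P| .
\]
Hence the set $W=(A\cap C)\setminus N[X]$ has at least $|P|-2\rho$ elements.

For each $w\in W$, choose a set $X_w$ among the $C_r$, $r\in P$, such that $w\notin N[X_w]$. Join distinct $w,w'\in W$ by an edge if $w'\notin X_w$ or $w\notin X_{w'}$. By \eqref{eq:few}, each $X_w$ misses fewer than $s/16-1$ elements of $W\setminus\{w\}$. So this graph, if nonempty, has average degree less than $s/8-2$, and by Tur\'an's theorem it has an independent set of more than $8|W|/s$ vertices. By Lemma~\ref{lem:tight}(b), it has no independent set of size three. Therefore $|W|<s/4$. Using $\rho<s/10$, we get
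\[
|P|<\frac s4+2\rho<\frac{9s}{20}<\frac{s-\rho}2\le\frac{|B\cap C|}2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:steps}
The expected number of steps of any vertex $v$ is $O(d\log_dn)$.
\end{lemma}

\begin{proof}
Divide the steps of $v$ into \emph{epochs} by cutting after every hit. By Lemma~\ref{lem:step}(a), the objects $C$, $T$ and $s$ are constant within an epoch. Let $m_j$ and $s_j$ be the values of $m$ and $s$ at the start of epoch $j$. By Lemma~\ref{lem:step}(b), $m_{j+1}\le s_j$. In particular, an epoch with $s_j\le10d$ is the last one, and
\begin{equation}\label{eq:telescope}
\sum_j\log_d(m_j/s_j)\le\log_dn .
\end{equation}

We give two bounds on the expected length of an epoch. All estimates are conditional on the whole past, so it does not matter that $B$ may change between steps. In every step $m>10d\ge10\rho$. Also $F=N[I]$ by Lemma~\ref{lem:members}(c), so $|B\cap F|\le m+\rho$ by Lemma~\ref{lem:count}.

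First, let $I_0$ be the union of the components of $G[I]$ that contain members. Lemma~\ref{lem:count} gives $|B\cap I_0|\ge m-\rho$, so the pivot falls in $I_0$ with probability at least $9/11$. When it does, either the step is a hit or, by Lemma~\ref{lem:step}(a), one of the at most $d-1$ other such components is removed for good. So this happens at most $d$ times in an epoch, and the expected length of the epoch is at most $\frac{11}9d$.

Second, if $s_j>10d$, then each step of epoch $j$ is a hit with probability at least $(s-\rho)/(m+\rho)\ge\frac9{11}s_j/m_j$. So the expected length of such an epoch is at most
\[
\tfrac{11}9\min\{d,\,m_j/s_j\}\;\le\;\tfrac{11}9\big(1+d\log_d(m_j/s_j)\big).
\]
Here we used that $\log_dx\ge(x-1)/(d-1)$ for $1\le x\le d$, by concavity.

Every epoch with $s_j>10d$ ends with a hit. There are at most $1+d+16\ln n$ good hits in all, because $0\le\rho\le d$ and $1\le s\le n$. By Lemma~\ref{lem:progress}, the expected number of epochs with $s_j>10d$ is therefore at most $2(1+d+16\ln n)$. Together with \eqref{eq:telescope}, this bounds the expected number of steps by
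\[
\tfrac{11}9\big(2(1+d+16\ln n)+d\log_dn+d\big).
\]
This is $O(d\log_dn)$, since $\log_dn\ge1$ and $\ln n=\ln d\cdot\log_dn$.
\end{proof}

\begin{proposition}\label{prop:cost}
The first stage makes $O(nd\log_dn)$ queries in expectation.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:column}, a call that draws the pivot $r$ makes at most $\rho+m+|(I\cap Z)\setminus J_r|$ queries in line 1(a). We have $\rho+m\le2m$, and the sum of $m$ over these calls is the total number of steps of all vertices. By Lemma~\ref{lem:steps}, its expectation is $O(nd\log_dn)$.

It remains to bound the sum of the last terms. Suppose that a vertex $z\in A_i$ is counted in $(I\cap Z)\setminus J_r$. Then $r\in F_i$, since otherwise $z\in I_i\subseteq J_r$. Also $r\in B$. From the moment when $(F_i,I_i)$ is appended, $L(I_i)$ is contained in $L(Z)$. It has codimension $|T_i|\le d$ in $\R^{F_i}$, so \eqref{eq:B} forces $|B\cap F_i|\le d$. As $B$ only shrinks, $z$ is counted for at most $d$ different pivots $r$. It is counted at most once for each of them, because $z\in J_r$ after the call of $\mathtt{Column}$. The last terms therefore add up to at most $nd$.
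\end{proof}

\subsection{Identifying the blocks}

For each vertex $r$ we now look for an available region that has $r$ in its interior. Let $\Lambda_r$ be the nondecreasing sequence of the indices $i$ with $r\in F_i$, in which $i$ is repeated $|A_i|$ times. The algorithm knows this sequence.

\begin{algorithm}[$\mathtt{Locate}(r)$]
For $t=10d,\,20d,\,40d,\dots$ do the following.
\begin{enumerate}
\item If $\Lambda_r$ has at most $t$ terms, run $\mathtt{Column}(V,r)$ and return the region $(V,V)$.
\item Otherwise let $i$ be a uniformly chosen one of the first $t$ terms of $\Lambda_r$, and run $\mathtt{Column}(F_i,r)$. If $\varphi_r$ does not vanish on $L(I_i)$, return the region $(F_i,I_i)$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:locate}
Running $\mathtt{Locate}(r)$ for all $r\in V$ takes $O(nd)$ queries in expectation and determines all the sets $I_i$ and $A_i$.
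\end{proposition}

\begin{proof}
If $r\notin F_j$, then $A_j\subseteq J_r$. So line 1 makes at most $t$ queries, by Lemma~\ref{lem:column}. In line 2, \eqref{eq:list} shows that $I_i\setminus J_r$ is covered by the blocks $A_j$ with $j\le i$ and $r\in F_j$. Their total size is at most $t+|A_i|$. Hence the round with parameter $t$ makes at most $t+11d\le3t$ queries.

By \eqref{eq:lattice}, line 2 fails to return only if $r\in T_i$. The number of terms of $\Lambda_r$ with this property is
\[
p(r)=\sum_{i:\,r\in T_i}|A_i|,\qquad\text{and}\qquad\sum_{r\in V}p(r)=\sum_i|A_i||T_i|\le nd .
\]
So a round fails with probability at most $p(r)/t$. Let $t^*\le10d+8p(r)$ be the first value of $t$ that is at least $4p(r)$. The rounds up to and including $t^*$ make at most $6t^*$ queries, and the round $2^jt^*$ is reached with probability at most $4^{-j}$. The expected cost of $\mathtt{Locate}(r)$ is thus at most $9t^*$, and the sum over $r$ is $O(nd)$.

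The returned region $(F,I)$ has $r\in I$, and $\varphi_r$ is known on $L(I)$. For any $j$, by \eqref{eq:lattice}, we have $r\in I_j$ if and only if $\varphi_r$ does not vanish on $L(I)\cap L(I_j)$. This can be checked without further queries.
\end{proof}

\subsection{Computing the precision matrix}

\begin{proposition}\label{prop:solve}
Once the sets $I_i$ and $A_i$ are known, $K$ can be computed with at most $11nd$ further queries.
\end{proposition}

\begin{proof}
We treat the blocks in order. Let $Y=I_i\setminus A_i$. By \eqref{eq:list} and induction, the columns $K_z$ with $z\in Y$ are known. For $r\in A_i$, we know that $\varphi_r$ vanishes on $L(I_j)$ for all $j<i$, so $Y\subseteq J_r$. Hence $\mathtt{Column}(F_i,r)$ makes at most $|T_i|+|A_i|\le11d$ queries. We run it for all $r\in A_i$.

For $v\in A_i$, the column $x=K_v$ solves the linear system
\[
x\in L(I_i),\qquad\varphi_r(x)=\mathbf 1\{r=v\}\quad(r\in A_i),\qquad x_z=(K_z)_v\quad(z\in Y),
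\]
all of whose coefficients are now known. The solution is unique. Indeed, the difference of two solutions has the form $\sum_{z\in Y}y_zK_z$ with $K_{Y,Y}\,y=0$, and $K_{Y,Y}$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness and the number of queries follow from Propositions~\ref{prop:list}, \ref{prop:cost}, \ref{prop:locate} and~\ref{prop:solve}. At each depth of the recursion in $\mathtt{Refine}$, the member sets are disjoint, so at most $n^2$ calls draw a pivot. Every child is the closure of at most $d+1$ vertices, so the children of a cell can be listed in time $n^{O(d)}$. Everything else is linear algebra in dimension at most $n$.
\end{proof}

\begin{remark}
Assumption~\ref{as:gen} was used only in Lemma~\ref{lem:flat}, and only for flats of rank at most $d+1$. So it is enough that equality holds in \eqref{eq:std} whenever the rank is at most $d+1$. This condition is called $(d+1)$-strong faithfulness in \cite{DLZtest}.
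\end{remark}

\subsection{Lower bounds}\label{sec:lower}

As in \cite{BG}, we hide the positions of many vertices below a known complete tree. The freedom to choose the covariances allows us to make these positions independent.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\min\{d-1,\lfloor n/2\rfloor-1\}$, so that $q\ge2$ and $q\ge d/4$. Let $h\ge1$ be the largest height of a complete $q$-ary tree with at most $n/2$ vertices. Then $n<2q^{h+2}\le q^{4h}$, so $h\ge\frac14\log_dn$. Give the smallest labels to the vertices of this tree, in breadth-first order. Each of these vertices is described by a known word of length at most $h$ over an alphabet of size $q$.

Each of the remaining $M\ge n/2$ vertices receives an independent uniform word of length $h$, which names a leaf. The vertices with the same word are hung from that leaf as a path, in increasing order of their labels. The result is a random rooted tree $G$ of maximum degree at most $d$, whose labels increase away from the root.

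Fix algebraically independent numbers $0<t_1<\dots<t_n$, and set $\Sigma_{xy}=t_{x\wedge y}$, where $x\wedge y$ is the lowest common ancestor of $x$ and $y$. This is the covariance matrix of a Gaussian vector in which each coordinate is its parent plus independent noise, so its graph is $G$.

We check that $\Sigma$ is generic. For any covariance matrix whose inverse is supported on a tree, each correlation is the product of the edge correlations along the connecting path \cite{LTVZ}. So the minors of the correlation matrix are fixed integer polynomials in the edge correlations. Our edge correlations $(t_{\mathrm{parent}(x)}/t_x)^{1/2}$ are algebraically independent, and hence a minor vanishes only if it vanishes identically. By the result of \cite{STD}, equality holds in \eqref{eq:std}.

We answer the queries by a process that gives away some additional information. The letters of the known words count as \emph{revealed} from the start. Given a query $(x,y)$ with $x\ne y$, compare the two words letter by letter, until a difference is found or one word ends. A comparison that involves an unrevealed letter is called a \emph{test}. If the letters in a test agree, the test is a \emph{success} and we reveal both letters. Otherwise it is a \emph{failure}. We also reveal any letter as soon as it has taken part in $\lceil q/2\rceil$ failures. This process determines $x\wedge y$, and so the answer, with at most one failure per query.

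Condition on the history and on all the letters except one unrevealed letter. That letter is uniform on the values not excluded by its failures, and there are at least $\lfloor q/2\rfloor+1\ge2$ such values. So every test succeeds with conditional probability at most $1/(\lfloor q/2\rfloor+1)$. If $Q$ is the number of queries, the expected number of successes is therefore at most $\E Q/\lfloor q/2\rfloor\le3\E Q/q$. Among the $Mh$ random letters, the expected number that get revealed is at most
\[
2\cdot\frac{3\E Q}q+\frac{2\E Q}{\lceil q/2\rceil}\le\frac{10\,\E Q}q .
\]
If some letter is unrevealed at the end, the output is correct with conditional probability at most $1/2$. Hence all letters are revealed with probability at least $1/3$. We conclude that $\E Q\ge qMh/30\ge\frac1{960}nd\log_dn$.
\end{proof}

\begin{proposition}
Without Assumption~\ref{as:gen}, recovering $G$ with probability $2/3$ takes $\Omega(n^2)$ queries in expectation, even if $G$ is connected and has maximum degree and treewidth at most $7$.
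\end{proposition}

\begin{proof}
Let the graph of $\Sigma$ be a path, let $i,j$ be distinct nonadjacent vertices, and let $\Sigma'=\Sigma+\epsilon(e_ie_j^\top+e_je_i^\top)$ with $\epsilon>0$ small. Write $K'$ for its inverse. By the Woodbury identity, $K'-K$ is a linear combination of the matrices $K_aK_b^\top$ with $a,b\in\{i,j\}$. So the graph of $\Sigma'$ is the path together with some edges among the at most six vertices of $N[i]\cup N[j]$. It is connected, and its maximum degree and treewidth are at most $7$. It contains the edge $ij$, because $K'_{ij}=-\epsilon K_{ii}K_{jj}+O(\epsilon^2)$.

The matrices $\Sigma$ and $\Sigma'$ differ only at the pair $\{i,j\}$. On input $\Sigma$, the algorithm must therefore query this pair with probability at least $1/3$. Summing over the pairs completes the proof.
\end{proof}

\section{Recovery of bounded treewidth graphs}\label{sec:tw}

The algorithm of this section follows the divide-and-conquer scheme of \cite{LTVZ}, in which a balanced separator is found by splitting a random sample of the vertices. The exponential factor in \eqref{eq:old} comes from searching through all splits of the sample. We replace this search by an approximation algorithm. We use three known results.
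\begin{enumerate}
\item[(i)] If a graph has treewidth at most $k$ and $W$ is a set of its vertices, then one can delete at most $k+1$ vertices so that no component contains more than $|W|/2$ elements of $W$ \cite{RS}.
\item[(ii)] In any graph, the components that arise by deleting at most $\ell$ vertices form a set system of VC-dimension $O(\ell)$ \cite{FM}.
\item[(iii)] Let $f$ be a nonnegative submodular function on a set of size $m$, given by a value oracle, and let nonnegative demands be assigned to pairs of elements. In randomized polynomial time one can find, with high probability, a set $X$ for which the ratio of $f(X)$ to the total demand separated by $X$ is within a factor $O(\sqrt m)$ of the minimum \cite{SF}.
\end{enumerate}

\begin{lemma}\label{lem:balanced}
Let $\Gamma$ be a generic covariance matrix whose graph $H$ is connected and has $\nu$ vertices, treewidth at most $k$ and maximum degree at most $d$. With $k^{O(1)}d\nu$ expected queries and time, one can find a nonempty set $S$ of $k^{O(1)}$ vertices, together with the components of $H\setminus S$, such that each component has at most $0.9\nu$ vertices.
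\end{lemma}

\begin{proof}
Let $m=\lceil ck^3\rceil$ for a large constant $c$. If $\nu\le10m^2$, let $S$ consist of all vertices. Otherwise we repeat the following trial until it succeeds.

Draw $m$ independent uniform vertices. With probability at least $0.95$ they are distinct, and we call their set $W$. The cut-rank function $f(X)=\rank\Gamma_{X,W\setminus X}$ on the subsets of $W$ is symmetric and submodular. By grouping the components in (i) and the deleted vertices into two parts, we see that there is $P\subseteq W$ with $m/3\le|P|\le2m/3$ and $f(P)\le k+1$.

We find an approximately balanced split by the standard iteration of Leighton and Rao \cite{LR}, also used in \cite{SF}. Start with $X=\emptyset$. While $|X|<m/4$, let $Y=W\setminus X$ and put a unit demand on each pair in $Y$. The set $P$ separates a demand of at least $(m/12)^2$. So (iii) yields a set $X'$ that splits $Y$ and satisfies
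\[
f(X')=O(k/\sqrt m)\cdot\min\{|X'\cap Y|,\,|Y\setminus X'|\}.
\]
By symmetry we may assume that $|X'\cap Y|\le|Y|/2$. Replace $X$ by $X\cup X'$. At the end we have $m/4\le|X|\le3m/4$. By subadditivity, $f(X)\le\ell:=c_1k\sqrt m$ for an absolute constant $c_1$. We abandon the trial if these bounds fail.

Next we find a set $S$ of size $f(X)$ that separates $X$ from $W\setminus X$, by the procedure $\mathtt{ABSeparator}$ of \cite{LTVZ}. Starting from $S=\emptyset$, it scans the vertices and adds $u$ to $S$ whenever adjoining $S\cup\{u\}$ to both the rows and the columns of $\Gamma_{X,W\setminus X}$ leaves the rank unchanged. By genericity, this happens exactly when $S\cup\{u\}$ is contained in a separator of size $f(X)$. The cost is $k^{O(1)}\nu$.

Two vertices lie in the same component of $H\setminus S$ if and only if their conditional covariance given $S$ is nonzero. There are at most $d\ell$ components, so they can be found at cost $k^{O(1)}d\nu$. The trial succeeds if none has more than $0.9\nu$ vertices.

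Each component contains at most $3m/4$ of the sample points. If $c$ is large, then $m$ exceeds any prescribed constant multiple of $\ell\log\ell$. By (ii) and the Vapnik--Chervonenkis inequality, with probability at least $0.9$ the sample frequency of every set in (ii) is then within $0.1$ of its relative size. So a trial succeeds with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
A recursive call receives a set $U$ and a component $C$ of $G\setminus U$. The first call has $U=\emptyset$ and $C=V$. Let
\[
\Gamma=\Sigma_{C,C}-\Sigma_{C,U}\Sigma_{U,U}^{-1}\Sigma_{U,C}
\]
be the conditional covariance matrix. Since $N(C)\subseteq U$, we have $\Gamma=(K_{C,C})^{-1}$, so the graph of $\Gamma$ is $G[C]$. Moreover, $\Gamma$ is generic, because $\rank\Gamma_{X,Y}=\rank\Sigma_{X\cup U,Y\cup U}-|U|$ for $X,Y\subseteq C$. We apply Lemma~\ref{lem:balanced} to $\Gamma$ and recurse on each component of $G[C]\setminus S$, with $U\cup S$ in place of $U$.

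The recursion has depth $O(\log n)$, so $|U\cup S|\le h$ for some $h=k^{O(1)}\log n$. For each vertex of $C$ we store its coefficients with respect to the Gram--Schmidt orthogonalization of the variables in $U$. Adding an element to $U$ then costs one query and $O(h)$ operations per vertex, and so does evaluating an entry of $\Gamma$. The sets $C$ at any one depth are disjoint. In total we use $k^{O(1)}dn\log n$ queries and $k^{O(1)}dn\log^2n$ time in expectation.

It remains to compute $K$. Order the vertices as they are placed in separators in a depth-first execution. If $v$ is placed in $S$ by the call $(U,C)$, let $U_v$ consist of $U$ and the vertices of $S$ that precede $v$. All other predecessors of $v$ lie outside $C$, so $U_v$ separates $v$ from them. The linear regression of variable $v$ on all its predecessors therefore involves only $U_v$. Let $b_v$ be $e_v$ minus the vector of regression coefficients, and let $\sigma_v^2$ be the residual variance. Both are obtained from the stored coefficients by one triangular solve, in time $O(h^2)$. The residuals are uncorrelated, and so
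\[
K=\sum_{v\in V}\sigma_v^{-2}\,b_vb_v^\top .
\]
Each $b_v$ has at most $h$ nonzero entries, so this sum takes $O(nh^2)=k^{O(1)}n\log^2n$ operations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} P.~Bastide and C.~Groenland. Tight distance query reconstruction for trees and graphs without long induced cycles. arXiv:2306.05979, 2023.

\bibitem{BuGa} A.~Buraczewski and P.~Gawrychowski. Better bounds for graph reconstruction. arXiv:2611.12619, 2026.

\bibitem{BCLZ} S.~Burova, F.~Calvillo, G.~Lugosi, and P.~Zwiernik. Testing properties of trees in graphical models with covariance queries. arXiv:2605.15996, 2026.

\bibitem{DLZtest} L.~Devroye, G.~Lugosi, and P.~Zwiernik. Property testing in graphical models: testing small separation numbers. arXiv:2405.10412, 2024.

\bibitem{DLZtree} L.~Devroye, G.~Lugosi, and P.~Zwiernik. Learning latent tree models with small query complexity. arXiv:2408.15624, 2024.

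\bibitem{FM} U.~Feige and M.~Mahdian. Finding small balanced separators. In \emph{Proceedings of the 38th ACM Symposium on Theory of Computing}, pages 375--384, 2006.

\bibitem{HHS} Z.~He, S.-E.~Huang, and T.~Saranurak. Cactus representations in polylogarithmic max-flow via maximal isolating mincuts. arXiv:2311.10706, 2023.

\bibitem{IP} A.~W. Ingleton and M.~J. Piff. Gammoids and transversal matroids. \emph{Journal of Combinatorial Theory, Series B}, 15:51--68, 1973.

\bibitem{KMZ} S.~Kannan, C.~Mathieu, and H.~Zhou. Graph reconstruction and verification. \emph{ACM Transactions on Algorithms}, 14(4), 2018.

\bibitem{KZZ} V.~King, L.~Zhang, and Y.~Zhou. On the complexity of distance-based evolutionary tree reconstruction. In \emph{Proceedings of the 14th ACM-SIAM Symposium on Discrete Algorithms}, 2003.

\bibitem{Lau} S.~L. Lauritzen. \emph{Graphical Models}. Clarendon Press, 1996.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM}, 46:787--832, 1999.

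\bibitem{LTVZ} G.~Lugosi, J.~Truszkowski, V.~Velona, and P.~Zwiernik. Learning partial correlation graphs and graphical models by covariance queries. \emph{Journal of Machine Learning Research}, 22, 2021. arXiv:1906.09501.

\bibitem{Mas} J.~H. Mason. On a class of matroids arising from paths in graphs. \emph{Proceedings of the London Mathematical Society}, 25:55--74, 1972.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{Journal of Algorithms}, 7:309--322, 1986.

\bibitem{STD} S.~Sullivant, K.~Talaska, and J.~Draisma. Trek separation for Gaussian graphical models. \emph{The Annals of Statistics}, 38:1665--1685, 2010.

\bibitem{SF} Z.~Svitkina and L.~Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing}, 40:1715--1737, 2011. arXiv:0805.1071.

\end{thebibliography}

\end{document}
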